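\documentclass[a4paper,11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Kf}{\mathsf{K4}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\ACz}{\mathsf{AC}^0}
\newcommand{\Val}[1]{\textup{\textsc{Val}}(#1)}

\begin{document}

\title{Elementary modal logics and circuit complexity\\ via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takahashi recently proved that for a finitely axiomatizable elementary modal logic, validity on finite Kripke frames is decidable in uniform $\ACz$. His proof rests on Goldblatt's strengthening of Fine's canonicity theorem. We give a short proof from compactness and Craig interpolation: the finite frames of the logic are defined by an interpolant. We also simplify his application, infinitely many non-elementary $\Kf$-stable logics, by using frames that count connected components. The smallest has four points.
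\end{abstract}

\section{Introduction}

This paper gives a direct explanation of why the finite frames of an elementary modal logic are easy to recognize.

Call a modal logic $L$ \emph{elementary} if it is the logic of the class of all models of some first-order theory $T$ of Kripke frames. Such logics are canonical, by a theorem of Fine \cite{Fine}. The theory $T$ may be infinite, and a frame for $L$, even a finite one, need not satisfy it. Nevertheless, Takahashi \cite[Theorem 3.6]{Tak} showed that if $L$ is also finitely axiomatizable, then the problem $\Val{L}$ of recognizing its finite frames lies in uniform $\ACz$. From this he obtained infinitely many non-elementary $\Kf$-stable logics, settling the $\Kf$ case of \cite[Problem 6.4]{BBIlin}.

The substance of the theorem is that one first-order sentence defines the finite frames for $L$. In \cite{Tak} the sentence is extracted by compactness from an elementary class that validates $L$ and contains the canonical structures of all $L$-algebras. That class is supplied by \cite[Proposition 2.17]{GHV}, and this is where the difficulty lies. The proposition combines Goldblatt's algebraic form of Fine's theorem \cite[Theorem 3.6.7]{Gol89} with his later strengthening of it \cite[Theorem 4.12]{Gol95}. Goldblatt's more recent treatment of these matters \cite{Gol16} proceeds through saturated models, ultrapowers and the Keisler--Shelah theorem.

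Our proof uses none of these results, and it involves no algebras or canonical frames. It has two steps. First, each point of a finite frame for $L$ is in the image of a p-morphism defined on an upset of a model of $T$. Second, the statement that a point is in such an image is first-order in a larger language, and it implies the standard translation of the axiom of $L$. The two sides of this implication share only the language of frames, so an interpolant is the formula we want.

The ingredients are classical. The first step is a finite counterpart of the lemma at the core of Fine's theorem (see \cite[Lemma 3.1]{Gol16}). We prove it with Jankov--Fine formulas, as in the model-theoretic proof of the Goldblatt--Thomason theorem \cite[Sections 3.4 and 3.8]{BdRV}, and finiteness makes saturation unnecessary. The second step is an instance of the separation of projective classes by interpolation, which goes back to Craig \cite{Craig}. The nearest argument known to us is in \cite[Section 3]{Gol16}, where Fine's p-morphisms are carried through ultrapowers. The last passage, from a first-order sentence to circuits, is the same as in \cite{Tak}, where the idea is credited to Je\v{r}\'abek.

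For the application we keep the plan of \cite{Tak}, which is to encode a hard problem in a stable formula and to control stable maps by irreflexive points. We show that a single irreflexive point is enough, and that the resulting formulas simply count connected components.

Section~\ref{sec:prelim} states the standard facts that we use. Section~\ref{sec:main} contains the proof of the main theorem, and Section~\ref{sec:stable} contains the application.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modal logic}

Logics are normal and unimodal; see \cite{BdRV} for background. Let $\Lang$ be the first-order language with equality and one binary relation symbol $R$, so that frames are $\Lang$-structures. A set $T$ of $\Lang$-sentences \emph{determines} a logic $L$ if $L$ consists exactly of the formulas valid on all models of $T$. A logic is \emph{elementary} if some $T$ determines it. The \emph{standard translation} $ST_x(\phi)$ is the first-order formula saying that $\phi$ is true at $x$. Besides $R$, it uses one unary predicate for each variable of $\phi$.

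Let $F=(F,R)$ and $G=(G,S)$ be frames, and write $S[y]$ for the set of successors of $y$. A set $U\subseteq G$ is an \emph{upset} if $S[y]\subseteq U$ for all $y\in U$. A map $f\colon U\to F$ on an upset is a \emph{p-morphism} if $f[S[y]]=R[f(y)]$ for all $y\in U$. We say that $G$ \emph{covers} a point $w\in F$ if $w$ is in the image of such a map.

Given a valuation $V$ on $F$, define a valuation on $G$ by $V'(p)=f^{-1}[V(p)]$. By the usual induction, a formula is true at $y\in U$ under $V'$ iff it is true at $f(y)$ under $V$ \cite[Section 2.1]{BdRV}. This gives the following.

\begin{lemma}\label{lem:pmorphism}
If $G$ validates $\phi$ and covers $w\in F$, then $\phi$ is true at $w$ under every valuation on $F$.
\end{lemma}

\subsection{Circuit complexity}

A problem is in $\ACz$ if it is decided by Boolean circuits of constant depth, polynomial size and unbounded fan-in. \emph{Uniform} means $\mathsf{DLOGTIME}$-uniform. Frames and graphs are given by their adjacency matrices. We need one upper bound, and, for Section~\ref{sec:stable} only, one lower bound.

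\begin{proposition}[\cite{BIS}; see also {\cite[Theorem 4.73]{Vollmer}}]\label{prop:fo}
The finite models of any fixed $\Lang$-sentence can be recognized in uniform $\ACz$.
\end{proposition}

\begin{proposition}[\cite{FSS,CSV}]\label{prop:conn}
Connectivity of finite undirected graphs is not in $\ACz$.
\end{proposition}

\subsection{Interpolation}

We use Craig's theorem \cite{Craig} in its many-sorted form \cite{Fef68} (see also \cite{Fef08,Otto}): a valid first-order implication has an interpolant whose sorts, relation symbols and free variables occur on both sides. By compactness, the antecedent may be an infinite set. We need the following case, where $\models$ is consequence over all structures, finite or infinite.

\begin{proposition}[Interpolation]\label{prop:craig}
Let $\Lang_1$ extend $\Lang$ by a second sort and new relation symbols, and let $\Lang_2$ extend $\Lang$ by relation symbols not in $\Lang_1$. Let $\Sigma(x)$ be a set of $\Lang_1$-formulas and $\beta(x)$ an $\Lang_2$-formula, where $x$ is of the first sort. If $\Sigma(x)\models\beta(x)$, then there is an $\Lang$-formula $\theta(x)$ with $\Sigma(x)\models\theta(x)$ and $\theta(x)\models\beta(x)$.
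\end{proposition}

\section{Finite frames of elementary modal logics}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}, which concerns the following problem.

\begin{definition}
For a logic $L$, let $\Val{L}$ be the problem of recognizing, among finite frames, those that validate $L$.
\end{definition}

A finite frame for an elementary logic may fail to satisfy the determining theory, but its points are covered by frames that do satisfy it.

\begin{lemma}\label{lem:cover}
Let $T$ determine $L$, and let $F$ be a finite frame validating $L$. Then every point $w\in F$ is covered by a model of $T$.
\end{lemma}

\begin{proof}
Take a variable $p_u$ for each $u\in F$, make it true at $u$ only, and let $\Gamma$ be the set of formulas in these variables that are true at $w$. If $\psi\in\Gamma$, then $\neg\psi\notin L$ because $F$ validates $L$, so $\psi$ is satisfiable on a model of $T$. As $\Gamma$ is closed under conjunction, compactness applies to $T\cup\{ST_x(\psi):\psi\in\Gamma\}$. It gives a frame $(G,S)\models T$, a valuation on it, and a point $a$ at which all of $\Gamma$ is true.

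Let $U$ be the least upset containing $a$. The formulas
\[
\bigvee_{u\in F}p_u,\qquad
\neg(p_u\land p_v)\ \ (u\neq v),\qquad
p_u\to\Diamond p_v\ \ (uRv),\qquad
p_u\to\neg\Diamond p_v\ \ (\text{not }uRv)
\]
are true everywhere in $F$. So they belong to $\Gamma$ with any number of boxes in front, and hence are true everywhere in $U$. By the first two, each $y\in U$ satisfies $p_u$ for exactly one $u$, which we call $f(y)$. The last two say that $f[S[y]]=R[f(y)]$. Finally, $f(a)=w$ since $p_w\in\Gamma$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be elementary and finitely axiomatizable. Then there is an $\Lang$-sentence $\alpha$ such that every frame satisfying $\alpha$ validates $L$, and every finite frame validating $L$ satisfies $\alpha$. Consequently, $\Val{L}$ is in uniform $\ACz$.
\end{theorem}

\begin{proof}
Let $T$ determine $L$, and write $L=\K+\phi$. Extend $\Lang$ by a second sort with variables $y,z$, a binary relation $S$ on that sort, and a binary relation $Z$ from the second sort to the first. Let $\Sigma(x)$ consist of the sentences of $T$, written for the second sort and $S$, together with
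\begin{align*}
&\exists y\; yZx,\\
&\forall y\,u\,v\;\bigl(yZu\land yZv\to u=v\bigr),\\
&\forall y\,z\,u\;\bigl(yZu\land ySz\to\exists v\,(uRv\land zZv)\bigr),\\
&\forall y\,u\,v\;\bigl(yZu\land uRv\to\exists z\,(ySz\land zZv)\bigr).
\end{align*}
Thus $\Sigma(x)$ says that the second sort is a model of $T$ that covers the point $x$ of the first sort, by the p-morphism with graph $Z$. Models of $T$ validate $\phi$, so Lemma~\ref{lem:pmorphism} gives $\Sigma(x)\models ST_x(\phi)$. The second sort, $S$ and $Z$ occur only on the left, and the unary predicates only on the right. By Proposition~\ref{prop:craig}, there is an $\Lang$-formula $\theta(x)$ with
\[
\Sigma(x)\models\theta(x)\qquad\text{and}\qquad\theta(x)\models ST_x(\phi).
\]
Put $\alpha=\forall x\,\theta(x)$.

If a frame satisfies $\alpha$, then by the second entailment it satisfies $\forall x\,ST_x(\phi)$ under every valuation, so it validates $L$. Conversely, let $F$ be a finite frame validating $L$, and let $w\in F$. By Lemma~\ref{lem:cover}, $F$ is the first sort of a structure satisfying $\Sigma(w)$, and hence $\theta(w)$. Since $\theta$ speaks only about the first sort, $F\models\theta(w)$. Therefore $F\models\alpha$.

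So $\Val{L}$ is the problem of recognizing the finite models of $\alpha$, and Proposition~\ref{prop:fo} applies.
\end{proof}

\begin{remark}
The first assertion of Theorem~\ref{thm:main} is \cite[Lemma 3.4]{Tak}, and the second is \cite[Theorem 3.6]{Tak}. Finite axiomatizability served only to provide a single formula $\phi$. For any elementary $L$ and any $\phi\in L$, the same proof gives a sentence that holds in all finite frames for $L$ and whose models all validate $\phi$.
\end{remark}

\section{Small non-elementary \texorpdfstring{$\Kf$}{K4}-stable logics}\label{sec:stable}

We now apply Theorem~\ref{thm:main} to stable logics. A map between frames is \emph{stable} if it sends related pairs to related pairs. An extension of $\Kf$ is \emph{$\Kf$-stable} if it is the logic of a class of transitive descriptive frames that contains every transitive image of its members under a continuous stable map. All we need about this notion is the following.

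\begin{proposition}[{\cite[Theorem 6.8]{BBIem}, \cite[Proposition 4.13]{BBIlin}}]\label{prop:stable}
Every finite rooted transitive frame $F$ has a \emph{stable formula} $\gamma(F)$ with these properties.
\begin{enumerate}
\item A finite transitive frame $G$ refutes $\gamma(F)$ iff there is a stable map from a rooted upset of $G$ onto $F$.
\item If $F$ has a reflexive root, then $\Kf+\gamma(F)$ is $\Kf$-stable.
\end{enumerate}
\end{proposition}

It is well known that modal formulas can express connectedness (see, e.g., \cite{Sheh}). The next definition lets stable formulas do so. By the \emph{components} of a frame we mean the connected components of its underlying undirected graph.

\begin{definition}
For a finite reflexive transitive frame $H$, let $H^*$ be $H$ with two new points: an irreflexive point $a$ that sees exactly the points of $H$, and a reflexive root $r$ that sees every point. For $n\geq1$, let $D_n$ consist of $n+1$ pairwise unrelated reflexive points, and put
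\[
F_n=D_n^*,\qquad L_n=\Kf+\gamma(F_n).
\]
\end{definition}

\begin{figure}[htb]
\centering
\begin{tikzpicture}
\node[label={left:$r$}] (r) at (0,0) {$\circ$};
\node[label={left:$a$}] (a) at (0,1) {$\bullet$};
\node (x0) at (-1.5,2) {$\circ$};
\node (x1) at (-0.5,2) {$\circ$};
\node at (0.5,2) {$\cdots$};
\node (xn) at (1.5,2) {$\circ$};
\node at (2.4,2) {$D_n$};
\draw[->] (r) -- (a);
\draw[->] (a) -- (x0);
\draw[->] (a) -- (x1);
\draw[->] (a) -- (xn);
\end{tikzpicture}
\caption{The transitive frame $F_n$. Only $a$ is irreflexive.}
\end{figure}

\begin{lemma}\label{lem:components}
The frame $H^*$ validates $L_n$ iff $H$ has at most $n$ components.
\end{lemma}

\begin{proof}
The frame $H^*$ is transitive, so Proposition~\ref{prop:stable}(1) applies. If $H$ has more than $n$ components, map $H$ onto $D_n$ by a function that is constant on each component, and fix $a$ and $r$. This is a stable map from $H^*$ onto $F_n$.

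Conversely, let $f$ be a stable map from an upset $U$ of $H^*$ onto $F_n$. Stable maps preserve reflexivity of points, so the only possible preimage of $a$ is $a$. Hence $H\subseteq U$ and $f[H]\subseteq D_n$. The only possible preimage of $r$ is now $r$, so surjectivity forces $f[H]=D_n$. Related points of $D_n$ are equal, so $f$ is constant on each component of $H$. Thus $H$ has at least $n+1$ components.
\end{proof}

\begin{lemma}\label{lem:hard}
No $\Val{L_n}$ with $n\geq1$ belongs to $\ACz$.
\end{lemma}

\begin{proof}
Given a nonempty graph $(X,E)$, let $H$ consist of $X\times\{0,1\}$ and $n-1$ further points. Make every point reflexive, and let $(u,0)$ see $(v,1)$ whenever $u=v$ or $uEv$. This relation is transitive, and $H$ has exactly $n-1$ more components than the graph. By Lemma~\ref{lem:components}, $H^*$ validates $L_n$ iff the graph is connected. Each entry of the adjacency matrix of $H^*$ is a constant or an entry of the matrix of $E$. So $\ACz$ circuits for $\Val{L_n}$ would decide connectivity, contrary to Proposition~\ref{prop:conn}.
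\end{proof}

This gives a new proof of \cite[Theorem 4.6]{Tak}.

\begin{theorem}
The logics $L_1,L_2,\dots$ are pairwise distinct, finitely axiomatizable and $\Kf$-stable, and none of them is elementary.
\end{theorem}

\begin{proof}
They are finitely axiomatizable by definition, and $\Kf$-stable by Proposition~\ref{prop:stable}(2). They are not elementary by Theorem~\ref{thm:main} and Lemma~\ref{lem:hard}. By Lemma~\ref{lem:components}, $F_n$ validates $L_k$ iff $k>n$, so they are distinct.
\end{proof}

\section{Conclusion}

Takahashi's theorem follows from one application of compactness and one of interpolation, with no appeal to the theory of canonicity. The sentence defining the finite frames of $L$ comes from an interpolant between ``$x$ is covered by a model of $T$'' and ``the axiom of $L$ is true at $x$''. In the application, a frame with four points already yields a non-elementary $\Kf$-stable logic. Our examples, like those of \cite{Tak}, need an irreflexive point, so they do not decide whether every $\mathsf{S4}$-stable logic is elementary.

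\end{document}
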